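\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bb}{\mathbf b}
\newcommand{\bn}{\mathbf n}
\newcommand{\bF}{\mathbf F}
\newcommand{\OW}{\Omega_W}
\newcommand{\OH}{\Omega_H}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A Short Proof of Periodic Well-Posedness\\ for the Heat-Wave System}
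\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A heat equation and an undamped wave equation are coupled across an interface and forced periodically in time. Mosn\'y, Muha, Schwarzacher and Webster proved that this system has a unique periodic solution if the wave domain satisfies one of two multiplier conditions and the forcing is regular enough in time. We give a short proof of both theorems. Each Fourier mode solves one variational problem on the union of the two domains. We estimate it by cutting off the wave in a thin layer along the interface, so that the multiplier acts on a function with zero Dirichlet data. No semigroup, artificial damping or approximation of the domain is needed. The proof also removes the elliptic regularity hypothesis of the original theorems and uses fewer time derivatives of the forcing.

\medskip
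\noindent{\em 2010 AMS}: 35B10, 35M10, 74F10, 35J05
\end{abstract}

\section{Introduction}

Whether a periodic force produces a periodic response is a classical question for evolution equations. The answer is yes for uniformly damped linear systems, while undamped systems can resonate. The question is delicate when only one component of a coupled system loses energy \cite{GMZZ}. The standard example is a wave coupled to a heat equation through an interface, a simplified model of fluid-structure interaction \cite{ZZ}. For this system, Mosn\'y, Muha, Schwarzacher and Webster \cite{MMSW} obtained existence and uniqueness of periodic solutions under geometric conditions on the wave domain. The purpose of this paper is to give a simpler proof of their result.

\subsection{The Difficulty and the Approach}

Over one period, the energy balance controls only the heat component. The wave must be recovered from its Cauchy data on the interface, and the heat component bounds these data only in $H^{1/2}\times H^{-1/2}$. Multiplier identities require them in $H^1\times L^2$. In \cite{MMSW} this gap is closed with a mixed boundary value problem, whose regularity at the edge of the interface has to be assumed.

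We work at a fixed frequency $\omega$ and avoid these boundary terms. After subtracting one harmonic function, we cut off the wave in a layer of width $\delta$ along the interface. The multiplier inequality then has no interface term (Lemma~\ref{lem:mult}). The error made by the cutoff is controlled by an estimate for the Laplacian which does not involve $\omega$ (Lemma~\ref{lem:layer}). It can be absorbed when $\delta$ is a suitable negative power of $|\omega|$. The Fredholm alternative and Parseval's identity finish the proof.

\subsection{The Problem}\label{sec:problem}

As in \cite[Section 1.3]{MMSW}, let $\Omega,\OW,\OH\subset\R^d$ be bounded, connected Lipschitz domains with $\OW\cap\OH=\emptyset$ and $\overline\Omega=\overline{\OW\cup\OH}$. Put
\[
\Gamma=\partial\OW\cap\partial\OH,\qquad \Gamma_W=\partial\OW\setminus\Gamma,\qquad \Gamma_H=\partial\OH\setminus\Gamma,
\]
and let $\bn$ be the outer normal of $\OW$. We assume $\Gamma_W\ne\emptyset$. This is also used in \cite{MMSW}, through Poincar\'e's inequality, and without it constants would violate uniqueness. Given $T>0$, we look for $T$-periodic solutions of
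\begin{equation}\label{sys}
\begin{aligned}
w_{tt}-\Delta w&=g\ \text{ in }\OW, &\qquad u_t-\Delta u&=f\ \text{ in }\OH,\\
w_t&=u\ \text{ on }\Gamma, & \partial_\bn w&=\partial_\bn u\ \text{ on }\Gamma,\\
w&=0\ \text{ on }\Gamma_W, & u&=0\ \text{ on }\Gamma_H.
\end{aligned}
\end{equation}

\subsection{Spaces and Weak Solutions}\label{sec:spaces}

Let $V=H^1_0(\Omega)$. Let $V_W\subset H^1(\OW)$ and $V_H\subset H^1(\OH)$ be the subspaces of functions with zero trace on $\Gamma_W$ and $\Gamma_H$, respectively. All three carry the $H^1$ norm. Functions may be complex-valued, and pairings are antilinear in the second slot. We write $\norm{\cdot}_S$ and $(\cdot,\cdot)_S$ for the norm and inner product of $L^2(S)$. The subscript is omitted when $S$ is the whole domain of the function, and functions are extended by zero when needed. The norm of $V_H'$ is $\norm{\cdot}_*$. Constants in $\lesssim$ depend only on the domains, on $T$, and on the vector field $\bb$ of Section~\ref{sec:geom}.

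We use three standard facts about a bounded Lipschitz domain $\mathcal O$ \cite[Chapter 1]{Grisvard}:
\begin{itemize}\setlength\itemsep{0pt}
\item $H^1$ functions on $\mathcal O$, or on its exterior, extend boundedly to $\R^d$;
\item $H^1_0(\mathcal O)$ consists of the functions in $H^1(\R^d)$ that vanish a.e.\ outside $\mathcal O$;
\item $v/\dist(\cdot,\partial\mathcal O)\in L^2(\mathcal O)$ for $v\in H^1_0(\mathcal O)$ (Hardy's inequality).
\end{itemize}
It follows that \emph{functions in $V_W$ extend boundedly to $V$}: extend by zero across $\Gamma_W$ to the exterior of $\OH$, and then extend into $\OH$. The same holds for $V_H$. Moreover, the pairs in $V_W\times V_H$ with equal traces on $\Gamma$ are exactly the restrictions of functions in $V$.

Let $\omega_k=2\pi k/T$ and $\langle\omega\rangle=1+|\omega|$. For a Hilbert space $X$, the periodic Sobolev space $H^s_\sharp(X)$ consists of the series $y=\sum_{k\in\Z}y_ke^{i\omega_kt}$ with
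\[
\norm{y}^2_{H^s_\sharp(X)}=\sum_k\langle\omega_k\rangle^{2s}\norm{y_k}_X^2<\infty .
\]
The spaces $C_\sharp(X)$ and $C^1_\sharp(X)$ consist of $T$-periodic functions on $\R$. In this notation, \cite[Definition 1]{MMSW} reads as follows.

\begin{definition}\label{def:weak}
A \emph{finite energy weak solution} of \eqref{sys} is a pair
\[
w\in L^2(0,T;V_W)\cap H^1_\sharp(L^2(\OW)),\qquad u\in L^2(0,T;V_H),
\]
whose traces satisfy $w_t=u$ on $\Gamma$ as periodic distributions in time, and such that
\[
\int_0^T\!\big[(\nabla w,\nabla\phi)_{\OW}-(w_t,\phi_t)_{\OW}+(\nabla u,\nabla\phi)_{\OH}-(u,\phi_t)_{\OH}\big]
=\int_0^T\!\big[\langle f,\phi\rangle+(g,\phi)_{\OW}\big]
\]
for all $\phi\in H^1_\sharp(V)$, or equivalently for all smooth such $\phi$.
\end{definition}

\section{Statement of Results and Context}

\subsection{Main Results}

The geometric conditions are recalled in Section~\ref{sec:geom}. The next two statements are Theorems 2.1 and 2.2 of \cite{MMSW} with two hypotheses removed: that $\Gamma$ is of class $C^1$, and that $\OW$ can be approximated by domains with $H^{3/2+\epsilon}$ regularity for a mixed problem (the ``E-property'').

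\begin{theorem}\label{th:1}
Assume the Generalized Optics Condition~\ref{c:gen}. For all $f\in H^3_\sharp(V_H')$ and $g\in H^6_\sharp(L^2(\OW))$, problem \eqref{sys} has exactly one finite energy weak solution. It satisfies $u\in C_\sharp(L^2(\OH))$, $w\in C_\sharp(V_W)\cap C^1_\sharp(L^2(\OW))$, and
\[
\norm{u}_{H^3_\sharp(V_H)}+\norm{w}_{L^\infty(V_W)}+\norm{w_t}_{L^\infty(L^2)}
\lesssim\norm{f}_{H^3_\sharp(V_H')}+\norm{g}_{H^6_\sharp(L^2)}.
\]
\end{theorem}

\begin{theorem}\label{th:2}
Assume the Graph Optics Condition~\ref{c:graph}. Then Theorem~\ref{th:1} holds with $H^3_\sharp$ and $H^6_\sharp$ replaced throughout by $H^4_\sharp$ and $H^8_\sharp$.
\end{theorem}

Both follow from one stronger statement.

\begin{theorem}\label{th:3}
Let $\alpha=1$ under Condition~\ref{c:gen} and $\alpha=3$ under Condition~\ref{c:graph}. Let $s\ge0$. For all $f\in H^{s+\alpha}_\sharp(V_H')$ and $g\in H^{s+2\alpha}_\sharp(L^2(\OW))$, problem \eqref{sys} has exactly one finite energy weak solution, and
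\begin{equation}\label{main}
\norm{u}_{H^{s+\alpha}_\sharp(V_H)}+\norm{w}_{H^s_\sharp(V_W)}+\norm{w}_{H^{s+1}_\sharp(L^2)}
\lesssim\norm{f}_{H^{s+\alpha}_\sharp(V_H')}+\norm{g}_{H^{s+2\alpha}_\sharp(L^2)}.
\end{equation}
\end{theorem}

Thus a finite energy solution exists as soon as $(f,g)$ have $(1,2)$ time derivatives in the first case and $(3,6)$ in the second. We do not claim that these numbers are optimal.

\subsection{Contributions and Relation to Earlier Work}

The theorems, the geometric conditions and the choice of multiplier are due to \cite{MMSW}, which is the only earlier proof we know under these conditions. That proof constructs solutions of an artificially damped system by semigroup theory. It bounds them uniformly using a Neumann lifting, a second corrector, regularity for a mixed problem and higher order energy identities. It then removes the damping, approximates the domain, and proves uniqueness separately by Holmgren's theorem. Here one estimate at fixed frequency gives existence, uniqueness and regularity in time together.

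Galdi, Muha and Webster \cite{GMW} and Laurent and Rivas \cite{LR} showed that polynomial stability of a semigroup implies periodic solvability with a finite loss of derivatives. The passage from frequency-wise bounds to periodic solutions in Section~\ref{sec:end} is the mechanism of \cite{GMW}; see also \cite{Pruss}. These results take stability as an input. For the heat-wave system it is supplied, under the geometric control condition, by \cite{ZZ,Duy}. Heymo{\ss} \cite{Hey} reduces resolvent bounds on Lipschitz domains to an estimate on the wave domain alone, and our splitting $U=z+E$ in Section~\ref{sec:freq} is of the same kind. Burq \cite{Burq} treats Kelvin--Voigt damping as a perturbation of the Helmholtz equation in a similar way. Some geometric hypothesis is necessary, as Muha, Schwarzacher and Webster \cite{MSW} have shown. We use none of these results.

The individual techniques are classical. The multiplier goes back to Rellich and Morawetz \cite{Rellich,Mor}. Lemma~\ref{lem:mult} is proved by domain variations and convexity, in the spirit of Savar\'e \cite{Savare}. Lemma~\ref{lem:layer} is a scale-invariant form of propagation of smallness (compare \cite{ARRV}), proved by compactness and iteration over scales as in \cite{AL}. Frequency-dependent cutoffs are common for damped waves; see \cite{BH}. Our contribution is to combine Lemma~\ref{lem:layer} with such a cutoff, which makes regularity at the edge of the interface unnecessary.

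\section{Geometric Setting}\label{sec:geom}

Both conditions of \cite[Section 3]{MMSW} ask for a Lipschitz field $\bb:\OW\to\R^d$ with
\begin{equation}\label{sign}
\bb\cdot\bn\le0\ \text{ a.e.\ on }\Gamma_W,\qquad \Delta\diverg\bb\le0\ \text{ in }\OW .
\end{equation}
We read the second inequality in the sense of distributions, so $\bb$ need not be more regular. Set
\[
m=\diverg\bb,\qquad Mv=\bb\cdot\nabla v+\tfrac12mv,\qquad Q(v)=\re\int_{\OW}(\nabla\bar v)^T\,\nabla\bb\,\nabla v .
\]

\begin{condition}[Generalized Optics Condition]\label{c:gen}
The field $\bb$ satisfies \eqref{sign}, and for some $c>0$ we have $\xi^T\nabla\bb\,\xi\ge c|\xi|^2$ a.e., for all $\xi\in\R^d$.
\end{condition}

\begin{condition}[Graph Optics Condition]\label{c:graph}
The field $\bb$ satisfies \eqref{sign}, and for some $c>0$ we have $\xi^T\nabla\bb\,\xi\ge c|\xi\cdot\bb|^2$ a.e., for all $\xi\in\R^d$. In addition,
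\[
\norm{v}^2\lesssim Q(v)+\int_\Gamma|v|^2-\int_{\Gamma_W}(\bb\cdot\bn)|\partial_\bn v|^2
\]
for all $v\in V_W$ for which the right side is defined.
\end{condition}

We need the last inequality only for $v\in C_c^\infty(\OW)$, where both boundary integrals vanish. By density, and by Poincar\'e's inequality in the case of Condition~\ref{c:gen}, either condition gives
\begin{equation}\label{coer}
\norm{v}^2+\norm{Mv}^2\lesssim Q(v),\qquad v\in H^1_0(\OW).
\end{equation}
Condition~\ref{c:gen} also gives $\norm{\nabla v}^2\lesssim Q(v)$.

\section{Hyperbolic Estimates}

\subsection{The Multiplier Inequality}

For smooth $\bb$, $v$ and $\OW$, the next lemma is the usual integration by parts. The proof below needs no boundary regularity of $v$.

\begin{lemma}\label{lem:mult}
Assume \eqref{sign}. Let $v\in H^1_0(\OW)$ vanish near $\Gamma$, with $\Delta v\in L^2(\OW)$. Then for every $\omega\in\R$,
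\[
Q(v)\le\re\,(-\Delta v-\omega^2v,\,Mv)_{\OW}.
\]
\end{lemma}

\begin{proof}
Treating real and imaginary parts separately, we may take $v$ real. We have $(v,Mv)=\frac12\int\diverg(v^2\bb)=0$, so it suffices to prove
\begin{equation}\label{two}
Q(v)\le-(\Delta v,\bb\cdot\nabla v)_{\OW}+\frac12\int m|\nabla v|^2,
\qquad \int m|\nabla v|^2\le-(\Delta v,mv)_{\OW}.
\end{equation}

\noindent{\bf Step 1: The first inequality.}
Extend $\bb$ to a compactly supported Lipschitz field on $\R^d$. Let $\Phi_\tau$ be its flow, which is bi-Lipschitz, and put $v_\tau=v\circ\Phi_{-\tau}\in H^1(\R^d)$. Then $\partial_\tau v_\tau=-\bb\cdot\nabla v_\tau$ in $L^2(\R^d)$. For small $\tau\geq0$ the function $v_\tau$ vanishes near $\Gamma$, so \eqref{sign} gives
\[
\frac{d}{d\tau}\int_{\R^d\setminus\OW}v_\tau^2=\int_{\R^d\setminus\OW}v_\tau^2\diverg\bb+\int_{\Gamma_W}v_\tau^2\,\bb\cdot\bn\le C\int_{\R^d\setminus\OW}v_\tau^2 .
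\]
By Gronwall's lemma $v_\tau=0$ outside $\OW$, that is, $v_\tau\in H^1_0(\OW)$. Hence
\begin{equation}\label{convex}
\norm{\nabla v_\tau}^2-\norm{\nabla v}^2\ge2(\nabla v,\nabla(v_\tau-v))=-2(\Delta v,v_\tau-v)_{\OW}.
\end{equation}
The maps $(\Phi_\tau-\mathrm{id})/\tau$ are uniformly Lipschitz and converge uniformly to $\bb$ as $\tau\downarrow0$. So $\nabla\Phi_\tau=I+\tau J_\tau$, where $J_\tau$ is bounded and converges to $\nabla\bb$ weakly-$*$ in $L^\infty$. After a change of variables, the left side of \eqref{convex} equals
\[
\tau\int\big(|\nabla v|^2\tr J_\tau-2(\nabla v)^TJ_\tau\nabla v\big)+O(\tau^2).
\]
Divide \eqref{convex} by $\tau$ and let $\tau\downarrow0$. This gives $\int m|\nabla v|^2-2Q(v)\ge2(\Delta v,\bb\cdot\nabla v)_{\OW}$, as required.

\medskip\noindent{\bf Step 2: The second inequality.}
Since $\Delta(v^2)=2v\Delta v+2|\nabla v|^2\in L^1(\OW)$, the claim is that $\int_{\OW} m\,\Delta(v^2)\le0$. Choose $0\le\theta_\epsilon\le1$ in $C_c^\infty(\OW)$, equal to $1$ at distance more than $\epsilon$ from $\partial\OW$, with $|\nabla^j\theta_\epsilon|\lesssim\epsilon^{-j}$ for $j=1,2$. As $m$ is bounded and $\Delta m\le0$, mollifying $\theta_\epsilon v^2$ shows that $\int m\,\Delta(\theta_\epsilon v^2)\le0$. Finally,
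\[
\Delta(\theta_\epsilon v^2)=\theta_\epsilon\Delta(v^2)+4v\nabla\theta_\epsilon\cdot\nabla v+v^2\Delta\theta_\epsilon\longrightarrow\Delta(v^2)\quad\text{in }L^1(\OW),
\]
because $\norm{v\nabla\theta_\epsilon}$ and $\int v^2|\Delta\theta_\epsilon|$ tend to zero by Hardy's inequality.
\end{proof}

\subsection{A Layer Around the Heat Domain}

Let $N_r=\{x\in\R^d:\dist(x,\OH)<r\}$. The next lemma says that a function which vanishes on $\OH$, and whose Laplacian is controlled across $\Gamma$, is small near $\OH$. This holds up to $\partial\Omega$.

\begin{lemma}\label{lem:layer}
Let $z\in V$ vanish on $\OH$ and solve $-\Delta z=h+\ell$ in $\Omega$, where $h\in L^2(\Omega)$ and $\ell\in V'$. Then for every $\delta>0$,
\[
\delta^{-1}\norm{z}_{N_\delta}+\norm{\nabla z}_{N_\delta}\lesssim\delta\norm{h}+\norm{\ell}_{V'}.
\]
\end{lemma}

\begin{proof}
Write $\ell=\diverg\bF$ with $\norm{\bF}\lesssim\norm{\ell}_{V'}$. Testing with $\zeta^2z$, for a cutoff $\zeta$, gives Caccioppoli's inequality: if $S'$ is the $r$-neighbourhood of a set $S\subset\R^d$, then
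\begin{equation}\label{cacc}
\norm{\nabla z}_S\le C\big(r^{-1}\norm{z}_{S'}+r\norm{h}_{S'}+\norm{\bF}_{S'}\big),
\end{equation}
with an absolute constant $C$. It therefore suffices to prove $\norm{z}_{N_{2\delta}}\lesssim\delta^2\norm h+\delta\norm\bF$.

\medskip\noindent{\bf Step 1: One ball.}
Let $L$ be a Lipschitz constant for the local graphs of $\partial\Omega$, and put $K=2L+5$. We claim that for each $\eta>0$ there is $j\in\mathbb N$ such that
\begin{equation}\label{ball}
\norm{z}_{B(x,2r)}\le\eta\norm{z}_{B(x,Kr)}+j\big(r^2\norm{h}_{B(x,Kr)}+r\norm{\bF}_{B(x,Kr)}\big)
\end{equation}
for all $x\in\overline{\OH}$, all $r<1/j$, and all $z,h,\bF$ as above.

Suppose not. For each $j$ take a counterexample, rescale its ball $B(x_j,r_j)$ to the unit ball $B_1$, and normalize. We obtain $z_j\in H^1_0(\Omega_j)$, where $\Omega_j=(\Omega-x_j)/r_j$, with $-\Delta z_j=h_j+\diverg\bF_j$ in $\Omega_j$ and
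\[
\norm{z_j}_{B_2}=1,\qquad\norm{z_j}_{B_K}\le1/\eta,\qquad\norm{h_j}_{B_K}+\norm{\bF_j}_{B_K}\le1/j .
\]
We pass to subsequences freely. By \eqref{cacc} and Rellich's theorem, $z_j\to z_\infty$ in $L^2(B_{K-1})$, and $\norm{z_\infty}_{B_2}=1$.

Since $r_j\to0$, after a rotation $\Omega_j\cap B_K$ is the part of $B_K$ above the graph $y_d=\varphi_j(y')$ of an $L$-Lipschitz function with $-(L+1)K\le\varphi_j(0)\le0$. (If $B_K\subset\Omega_j$, take $\varphi_j\equiv-K$.) By Arzel\`a--Ascoli, $\varphi_j\to\varphi$ locally uniformly. So, within $B_{K-1}$, the limit $z_\infty$ is zero below the graph of $\varphi$ and harmonic above it.

The cylinder $Z=\{|y'|<2,\ |y_d|<2L+2\}$ satisfies $B_2\subset Z\subset B_{K-1}$. Its part $Z^+$ above the graph is connected, because $\varphi\le2L$ for $|y'|<2$. Since $\OH$ is Lipschitz, $B_1\cap(\OH-x_j)/r_j$ contains a ball whose radius does not depend on $j$. This ball lies in $\Omega_j$, and $z_j$ vanishes on it. Hence $z_\infty$ vanishes on a ball in $Z^+$, and by analyticity on all of $Z^+$. This contradicts $\norm{z_\infty}_{B_2}=1$.

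\medskip\noindent{\bf Step 2: All scales.}
Let $\{x_i\}$ be a maximal $r$-separated subset of $\overline{\OH}$. The balls $B(x_i,2r)$ cover $N_r$. The balls $B(x_i,Kr)$ lie in $N_{Kr}$ and overlap at most $n_0=(2K+1)^d$ times. Fix $\eta=1/(2K^2\sqrt{n_0})$ and take the $\ell^2$ norm of \eqref{ball} over $i$. For $r<1/j$ we get
\[
r^{-2}\norm{z}_{N_r}\le\tfrac12(Kr)^{-2}\norm{z}_{N_{Kr}}+C\big(\norm h+r^{-1}\norm\bF\big).
\]
This also holds for $r\ge1/j$, since testing the equation with $z$ gives $\norm z\lesssim\norm h+\norm\bF$. Thus the finite number $A=\sup_{r\ge\delta}r^{-2}\norm z_{N_r}$ satisfies $A\le A/2+C(\norm h+\delta^{-1}\norm\bF)$. Consequently $\norm z_{N_{2\delta}}\le4\delta^2A\lesssim\delta^2\norm h+\delta\norm\bF$.
\end{proof}

\subsection{The Helmholtz Estimate}

In the next statement, $\ell$ represents the normal derivative of $z$ on $\Gamma$.

\begin{proposition}\label{prop:obs}
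Let $\kappa=1$ under Condition~\ref{c:gen} and $\kappa=0$ under Condition~\ref{c:graph}. Let $|\omega|\ge2\pi/T$. Suppose that $z\in H^1_0(\OW)$, extended by zero, solves
\[
-\Delta z-\omega^2z=G+\ell\quad\text{in }\Omega,
\]
where $G\in L^2(\Omega)$ and $\ell\in V'$ vanishes on $H^1_0(\OW)$. Then
\[
|\omega|^\kappa\norm z\lesssim\norm G+|\omega|^{2-\kappa}\norm\ell_{V'}.
\]
\end{proposition}

\begin{proof}
Let $0<\delta\le1$ and $\Lambda=\delta^{-1}\norm z_{N_\delta}+\norm{\nabla z}_{N_\delta}$. Choose a smooth function $0\le\chi\le1$, equal to $0$ near $\overline{\OH}$ and to $1$ outside $N_\delta$, with $|\nabla^j\chi|\lesssim\delta^{-j}$ for $j=1,2$. Then $v=\chi z$ satisfies
\[
-\Delta v-\omega^2v=\chi G+R\quad\text{in }\OW,\qquad R=-2\nabla\chi\cdot\nabla z-z\Delta\chi .
\]
The function $R$ vanishes outside $N_\delta$, and
\[
\delta\norm R+\norm{Mv}_{N_\delta}+\norm{z-v}_{H^1}\lesssim\Lambda .
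\]
Lemma~\ref{lem:mult} gives $Q(v)\lesssim\norm G\,\norm{Mv}+\delta^{-1}\Lambda^2$. By \eqref{coer}, it follows that
\[
Q(v)^{1/2}\lesssim\norm G+\delta^{-1/2}\Lambda .
\]

Under Condition~\ref{c:graph}, \eqref{coer} gives $\norm z\lesssim Q(v)^{1/2}+\Lambda$. Under Condition~\ref{c:gen} we have $\norm{\nabla z}\lesssim Q(v)^{1/2}+\Lambda$, and testing the equation with $z$ gives $|\omega|\norm z\lesssim\norm{\nabla z}+\norm G$. In both cases, Lemma~\ref{lem:layer} with $h=\omega^2z+G$ now yields
\[
|\omega|^\kappa\norm z\lesssim\norm G+\delta^{-1/2}\Lambda\lesssim\norm G+\delta^{1/2}\omega^2\norm z+\delta^{-1/2}\norm\ell_{V'}.
\]
Take $\delta^{1/2}=c_0|\omega|^{\kappa-2}$, with $c_0>0$ small and independent of $\omega$. Then $\delta\le1$, and the middle term is absorbed on the left.
\end{proof}

\section{Construction of Solutions}

\subsection{Estimates at a Fixed Frequency}\label{sec:freq}

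For $f\in V_H'$ and $g\in L^2(\OW)$, the problem at frequency $\omega$ is to find $(w,u)\in V_W\times V_H$ with $u=i\omega w$ on $\Gamma$ such that, for all $\phi\in V$,
\begin{equation}\label{mode}
(\nabla w,\nabla\phi)_{\OW}-\omega^2(w,\phi)_{\OW}+(\nabla u,\nabla\phi)_{\OH}+i\omega(u,\phi)_{\OH}=\langle f,\phi\rangle+(g,\phi)_{\OW}.
\end{equation}
Note that the exponent in Theorem~\ref{th:3} is $\alpha=3-2\kappa$.

\begin{proposition}\label{prop:mode}
Assume Condition~\ref{c:gen} or \ref{c:graph}. For each $\omega\in\frac{2\pi}T\Z$ this problem has exactly one solution, and
\begin{equation}\label{modeest}
\langle\omega\rangle^\alpha\norm u_{V_H}+\norm w_{V_W}+\langle\omega\rangle\norm w\lesssim\langle\omega\rangle^\alpha\norm f_*+\langle\omega\rangle^{2\alpha}\norm g .
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1: The case $\omega=0$.}
Here $u\in H^1_0(\OH)$. Testing with $H^1_0(\OH)$ determines $u$ and gives $\norm u_{V_H}\lesssim\norm f_*$. The functional $\phi\mapsto\langle f,\phi\rangle-(\nabla u,\nabla\phi)_{\OH}$ on $V$ then vanishes on $H^1_0(\OH)$, so it depends only on $\phi|_{\OW}$. By the extension property of Section~\ref{sec:spaces}, it is a functional on $V_W$ of norm $\lesssim\norm f_*$. Since $\Gamma_W\neq\emptyset$, the Lax--Milgram lemma in $V_W$ determines $w$ and gives \eqref{modeest}.

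\medskip\noindent{\bf Step 2: One unknown.}
From now on $|\omega|\ge2\pi/T$. Let $U=w$ in $\OW$ and $U=u/(i\omega)$ in $\OH$. The boundary and interface conditions say exactly that $U\in V$, and \eqref{mode} becomes
\begin{equation}\label{glued}
(\nabla U,\nabla\phi)_{\OW}+i\omega(\nabla U,\nabla\phi)_{\OH}-\omega^2(U,\phi)_\Omega=\langle f,\phi\rangle+(g,\phi)_{\OW}.
\end{equation}
The first two terms define an isomorphism $V\to V'$ by the Lax--Milgram lemma, and the third is compact. By the Fredholm alternative, it suffices to prove \eqref{modeest} for a given solution.

\medskip\noindent{\bf Step 3: Energy balance.}
Put $D=\norm u_{V_H}+\norm f_*$. Testing \eqref{mode} with a fixed $\phi_0\in C_c^\infty(\OH)$ of integral one gives $|(u,\phi_0)|\lesssim\norm{\nabla u}+\norm f_*$. Hence $D\lesssim\norm{\nabla u}+\norm f_*$ by Poincar\'e's inequality. Taking $\phi=U$ in \eqref{glued} gives
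\[
\norm{\nabla w}^2-\omega^2\norm w^2-\norm u^2+\frac i\omega\norm{\nabla u}^2=\langle f,U\rangle+(g,w),
\]
where $|\langle f,U\rangle|\le\norm f_*D/|\omega|$. The imaginary and real parts yield, respectively,
\begin{equation}\label{energy}
D^2\lesssim\norm f_*^2+|\omega|\,\norm g\,\norm w,\qquad\norm{\nabla w}\lesssim|\omega|\norm w+D+\norm g .
\end{equation}

\medskip\noindent{\bf Step 4: Recovering the wave.}
Extend $U|_{\OH}$ boundedly to $V$. In $\OW$, replace the extension by the harmonic function with the same trace, which does not increase the Dirichlet integral. The result $E\in V$ satisfies $\norm E_V\lesssim D/|\omega|$, and $z=U-E$ belongs to $H^1_0(\OW)$. By \eqref{glued}, $-\Delta z-\omega^2z=G+\ell$ in $\Omega$, with
\[
G=g+\omega^2E,\qquad\langle\ell,\phi\rangle=\langle f,\phi\rangle-(\nabla u,\nabla\phi)_{\OH}-(\nabla E,\nabla\phi)_{\OW}.
\]
Here $\norm G\lesssim\norm g+|\omega|D$ and $\norm\ell_{V'}\lesssim D$. Also $\ell$ vanishes on $H^1_0(\OW)$, because $E$ is harmonic in $\OW$. Proposition~\ref{prop:obs} gives $|\omega|^\kappa\norm z\lesssim\norm g+|\omega|^{2-\kappa}D$, and therefore
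\begin{equation}\label{wave}
|\omega|\norm w\le|\omega|\big(\norm z+\norm E\big)\lesssim|\omega|^\alpha\big(\norm g+D\big).
\end{equation}
Insert this in the first inequality of \eqref{energy} and use Young's inequality to get
\[
D\lesssim\norm f_*+|\omega|^\alpha\norm g .
\]
Together with \eqref{wave} and the second inequality of \eqref{energy}, this is \eqref{modeest}.
\end{proof}

\subsection{End of the Argument: Proof of Theorems \ref{th:1}, \ref{th:2} and \ref{th:3}}\label{sec:end}

Finite sums of functions $e^{i\omega_kt}\phi(x)$ with $\phi\in V$ are dense in $H^1_\sharp(V)$. So a pair $(w,u)$ in the spaces of Definition~\ref{def:weak} is a weak solution if and only if, for every $k$, its Fourier coefficients $(w_k,u_k)$ solve the problem at frequency $\omega_k$ with data $(f_k,g_k)$. Proposition~\ref{prop:mode} therefore gives uniqueness.

For existence, define $(w_k,u_k)$ by that proposition. Multiply \eqref{modeest} by $\langle\omega_k\rangle^s$, square, and sum over $k$. This gives \eqref{main}, so for $s\ge0$ the Fourier series converge in the spaces of Definition~\ref{def:weak}. The solution is real for real data, by uniqueness. This proves Theorem~\ref{th:3}.

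For Theorem~\ref{th:1} take $(\alpha,s)=(1,2)$. This requires $f\in H^3_\sharp$ and $g\in H^4_\sharp$, and it bounds $u$ in $H^3_\sharp(V_H)$. For Theorem~\ref{th:2} take $(\alpha,s)=(3,1)$. This requires $f\in H^4_\sharp$ and $g\in H^7_\sharp$, and it bounds $u$ in $H^4_\sharp(V_H)$. In both cases the hypothesis on $g$ is more than enough, and \eqref{main} bounds $w$ in $H^1_\sharp(V_W)\cap H^2_\sharp(L^2(\OW))$. The embedding $H^1_\sharp(X)\subset C_\sharp(X)$ gives the continuity statements and the $L^\infty$ bounds. \qed

\begin{remark}
Uniqueness needs no geometric condition, as was shown in \cite[Theorem 1.1]{MMSW}. Here this is immediate. If $f=g=0$, the mode $\omega=0$ vanishes by Step 1 of Proposition~\ref{prop:mode}. For $\omega\ne0$, \eqref{energy} gives $u=0$. Then $-\Delta U=\omega^2U$ in the connected set $\Omega$ and $U=0$ on $\OH$, so $U=0$ by analyticity.
\end{remark}

\end{document}
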